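\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eS}{{\EuScript S}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\vse}{\hfill$\blacksquare$\medskip}

\title{One intersection point without OSC: a proof by projection.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamalutdinov and Tetenov proved that a self-similar set in $\rr$ can fail the open set condition although its pieces have just one point of contact. We give a short proof of their theorem which needs no transversality estimates. The set is obtained as a one-to-one projection of a self-similar set in the plane, where the intersection of the pieces is easy to compute.
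\end{abstract}

\subsection{Introduction}

This note gives a simpler proof of the following theorem of K.~Kamalutdinov and A.~Tetenov \cite{KT}.

\begin{thm}\label{main}
There is a system $\eS=\{S_1,\dots,S_6\}$ of contracting similarities of $\rr$ whose attractor $K$ is totally disconnected, $\{0,1\}\subset K\subset[0,1]$, and:\\
1. the open set condition (OSC) fails for $\eS$;\\
2. the pieces $K_i=S_i(K)$ are pairwise disjoint, except that $K_3\cap K_4$ consists of the single point $S_3(0)=S_4(1)$, and $\eS$ is post-critically finite;\\
3. $\dim_H K$ equals the similarity dimension $s$ of $\eS$, and $H^s(K)=0$.
\end{thm}

Small overlaps often do force OSC. C.~Bandt and H.~Rao \cite{BR} proved this for connected planar sets with finite overlap, and Q.-R.~Deng and K.-S.~Lau \cite{DL} for post-critically finite systems with commensurable linear parts. Arcs in $\rr^3$ with one-point intersections and without OSC were found in \cite{TKV}. Recently K.~Simon and J.-C.~Xiao \cite{SX} used transversality to obtain four maps of $\rr$ with a single intersection point and without OSC. Their attractor has a point with infinitely many addresses, so their system is not post-critically finite. They also report an orientation-preserving variant of the example of \cite{KT}, due to Kadirova.

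The hard part of Theorem \ref{main} is statement 2. The proof in \cite{KT}, like its later version in \cite{AKT}, varies a contraction ratio $q$, and the whole attractor is deformed as $q$ changes. One therefore cuts $K_3$ and $K_4$ into infinitely many parts, bounds the motion of their points by the Displacement Theorem, verifies a transversality inequality for each pair of parts, and applies the General Position Theorem of \cite{TF}.

We avoid all these steps by choosing two parameters in turn, each with respect to a set that \emph{does not depend on it}. First we choose the ratio $q$, looking only at the attractor of four maps in which $q$ does not occur. This gives a planar self-similar set $E$ whose third and fourth pieces meet in one point. Then we choose a direction in which $E$ projects one-to-one to the line. In both cases the bad parameters are values of one explicit fraction on a fixed small set, so they form a null set.

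The arrangement of the six maps, the use of incommensurable ratios to destroy OSC, and the approximation of $\dim_H K$ by separated subsystems are taken, with small changes, from \cite{KT}. Lemma \ref{null} is a standard observation; compare \cite[Example 1]{AKT} and the argument with secant directions behind the theorems of Whitney and Ma\~n\'e \cite{Mane} on injective projections. It is also standard to view a family of self-similar sets in $\rr$ as the projections of one planar set, see \cite{PSS}. Our contribution is the two-step construction, which makes this elementary lemma sufficient.

\subsection{Preliminaries.}

Let $\eS=\{S_i: i\in I\}$ be a finite system of contracting similarities of $\rr^d$ with ratios $r_i$. Its \emph{attractor} is the unique non-empty compact set $K$ with $K=\bigcup_i S_i(K)$. It contains the fixed points of the $S_i$ and lies in every non-empty closed set which all the $S_i$ map into itself \cite{Hut}. For a word $\bi=i_1\dots i_n\in I^n$ we write $S_\bi=S_{i_1}\cdots S_{i_n}$ and $K_\bi=S_\bi(K)$.

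A sequence $i_1i_2\dots$ is an \emph{address} of $x$ if $x\in K_{i_1\dots i_n}$ for all $n$. The system is \emph{post-critically finite} if the addresses of the points of $\bigcup_{i\ne j}K_i\cap K_j$ have only finitely many different tails. It satisfies \emph{OSC} if for some non-empty open set $O$ the sets $S_i(O)$ are pairwise disjoint and lie in $O$. Its \emph{similarity dimension} is the solution $s$ of $\sum_i r_i^s=1$.

We use three classical facts, the last two only for statement 3.

\smallskip
\noindent{\bf (A)} (Kronecker.) If $p,r\in(0,1)$ and $\log p/\log r\notin\mathbb Q$, then the numbers $p^mr^{-n}$ with integers $m,n\ge0$ are dense in $(0,\infty)$.

\smallskip
\noindent{\bf (B)} (Moran, Hutchinson \cite{Hut}.) Always $\dim_HK\le s$, and equality holds if the pieces $K_i$ are pairwise disjoint.

\smallskip
\noindent{\bf (C)} (Schief \cite{Schief}.) If $H^s(K)>0$, then $\eS$ satisfies OSC.

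\subsection{The construction.}

For $p,q,r\in(0,1/36)$ and $h\in(1/3,2/3)$ let $\eS$ consist of the maps
\begin{align*}
S_1(x)&=px, & S_2(x)&=\tfrac15+rx, & S_3(x)&=h-qx,\\
S_4(x)&=h-r+rx, & S_5(x)&=\tfrac45+rx, & S_6(x)&=1-r+rx,
\end{align*}
and put $I=\{1,\dots,6\}$. These maps send $[0,1]$ into itself, $S_1$ fixes $0$, and $S_6$ fixes $1$. Hence $\{0,1\}\subset K\subset[0,1]$. For every $n$ the set $K$ is covered by $6^n$ intervals shorter than $36^{-n}$, so it contains no interval and is totally disconnected.

Among the intervals $S_i([0,1])$ only the third and the fourth meet. They have the common right endpoint $h=S_3(0)=S_4(1)$. Our task is to arrange that $K_3\cap K_4=\{h\}$. The failure of OSC does not depend on this.

\begin{lem}\label{noosc}
If $\log p/\log r\notin\mathbb Q$, then OSC fails for $\eS$, whatever $q$ and $h$ are.
\end{lem}

\noindent{\bf Proof:} Let $O$ be a non-empty open set with $S_i(O)\subset O$ for all $i$. The iterates of $S_2$ move every point towards a fixed point lying in $(0,1)$, so there is $x\in O\cap(0,1)$. By (A) we can choose $m,n\ge0$ so that $qp^mr^{-n-1}$ is arbitrarily close to $(1-x)/x$. Then $y=1-qp^mr^{-n-1}x$ is arbitrarily close to $x$, and we may assume that $y\in O$. Now
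$$S_3S_1^m(x)=h-qp^mx=h-r^{n+1}(1-y)=S_4S_6^n(y),$$
so $S_3(O)$ meets $S_4(O)$. \vse

\subsection{A general position lemma}

\begin{lem}\label{null}
Let $X\subset\rr^d$ be the attractor of at most six similarities with ratios less than $1/36$, and let $f,g$ be affine functions on $\rr^d\times\rr^d$. Then for almost every $t\in\rr$ the equality $f=tg$ holds at a point of $X\times X$ only if $f=g=0$ at that point.
\end{lem}

\noindent{\bf Proof:} Every exceptional $t$ is a value of $f/g$ on one of the sets
$$Z_k=\{z\in X\times X:\ |g(z)|\ge 1/k\},\qquad k=1,2,\dots$$
On $Z_k$ the function $f/g$ is Lipschitz, being the product of the bounded Lipschitz functions $f$ and $1/g$. Let $R<1/36$ be the largest of the ratios. The sets $X_\bi\times X_\bj$, where $\bi,\bj$ are words of length $n$, cover $X\times X$. There are at most $36^n$ of them, and their diameters are at most $2R^n\operatorname{diam}X$. So the image of $Z_k$ is covered by $36^n$ intervals of length $cR^n$, with $c$ independent of $n$. As $(36R)^n\to0$, this image has measure zero. \vse

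\subsection{Lifting the system to the plane}

Fix $p$ and $r$, and put $J=\{1,2,5,6\}$. The attractor $C$ of the subsystem $\{S_i:i\in J\}$ depends neither on $q$ nor on $h$. Apply Lemma \ref{null} to $X=C$, $f(x,y)=r(1-y)$ and $g(x,y)=x$. It shows that almost every $q$ has the property
\begin{equation}\label{goodq}
x,y\in C,\quad qx=r(1-y)\qquad\Longrightarrow\qquad x=0,\quad y=1.
\end{equation}

Now define six homotheties of the plane by
\begin{gather*}
T_i(x,u)=(S_i(x),\,r_iu)\quad\text{for } i\in J,\\
T_3(x,u)=(-qx,\,1-qu),\qquad T_4(x,u)=(rx-r,\,1+ru),
\end{gather*}
where $r_1=p$ and $r_2=r_5=r_6=r$. Let $E$ be their attractor and $E_i=T_i(E)$. The set $E$ does not depend on $h$. It contains the fixed points $(0,0)$ and $(1,0)$ of $T_1$ and $T_6$.

The projection $L_h(x,u)=x+hu$ satisfies $L_hT_i=S_iL_h$ for all $i\in I$, as substitution shows. By the uniqueness of the attractor,
\begin{equation}\label{proj}
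L_h(E)=K,\qquad L_h(E_i)=K_i.
\end{equation}

\begin{center}
\begin{tikzpicture}[x=8cm,y=3cm,>=stealth]
\draw[dotted] (-.2,0)--(1.08,0) node[right]{$u=0$};
\draw[dotted] (-.2,1)--(1.08,1) node[right]{$u=1$};
\draw (0,0) rectangle node{$E_1$} (.09,.24);
\draw (.2,0) rectangle node{$E_2$} (.29,.24);
\draw (.75,0) rectangle node{$E_5$} (.84,.24);
\draw (.91,0) rectangle node{$E_6$} (1,.24);
\draw (-.09,.76) rectangle node{$E_3$} (0,1);
\draw (-.12,1) rectangle node{$E_4$} (0,1.28);
\draw[dashed,->] (0,1)--node[above right]{$L_h$} (.5,0);
\fill (0,1) circle (2pt) node[above right]{$(0,1)$};
\node[below] at (0,0) {$0$};
\node[below] at (.5,0) {$h$};
\node[below] at (1,0) {$1$};
\end{tikzpicture}

{\small The pieces of $E$, schematically. The line $u=1$ separates $E_3$ from $E_4$.}
\end{center}

\begin{lem}\label{plane}
If $q$ has property \eqref{goodq}, then $E_3\cap E_4=\{(0,1)\}$.
\end{lem}

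\noindent{\bf Proof:} Every $T_i$ maps the strip $0\le u\le2$ into itself, so $E$ lies in this strip. The maps $T_3,T_4$ send the strip off the axis $u=0$, while for $i\in J$ the point $T_i(z)$ is on the axis if and only if $z$ is. Hence the non-empty compact set $C'=\{x:(x,0)\in E\}$ satisfies $C'=\bigcup_{i\in J}S_i(C')$, and so $C'=C$.

Suppose that $T_3(x,u)=T_4(y,v)$ with $(x,u),(y,v)\in E$. The second coordinates give $qu+rv=0$. Since $u,v\ge0$, we get $u=v=0$, and thus $x,y\in C$. The first coordinates give $qx=r(1-y)$, so $x=0$ and $y=1$ by \eqref{goodq}. Therefore the only common point is $T_3(0,0)=T_4(1,0)=(0,1)$. \vse

\subsection{Almost all projections have one intersection point.}

\begin{thm}\label{onepoint}
Let $q$ have property \eqref{goodq}. Then for almost every $h\in(1/3,2/3)$ we have $K_3\cap K_4=\{h\}$, and $\eS$ is post-critically finite.
\end{thm}

\noindent{\bf Proof:} For two points $(x,u)$ and $(y,v)$ the equality $L_h(x,u)=L_h(y,v)$ reads $y-x=h(u-v)$. By Lemma \ref{null} with $X=E$, $f=y-x$ and $g=u-v$, the map $L_h$ is one-to-one on $E$ for almost every $h$. For such $h$, \eqref{proj} and Lemma \ref{plane} give
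$$K_3\cap K_4=L_h(E_3\cap E_4)=\{h\}.$$
The point $0$ lies in no piece but $K_1$ and is fixed by $S_1$, so its only address is $111\dots$. Likewise the only address of $1$ is $666\dots$. Hence the addresses of $h$ are $3111\dots$ and $4666\dots$, and they have finitely many tails. \vse

\subsection{Dimension and measure.}

\begin{thm}\label{hdim}
If $K_3\cap K_4=\{h\}$, then $\dim_HK$ is the solution $s$ of the equation $p^s+q^s+4r^s=1$.
\end{thm}

\noindent{\bf Proof:} By (B), $\dim_HK\le s$. Put $U=K\cap(0,1)$. The sets $S_i(U)$ lie in $U$, and they are pairwise disjoint because $h=S_3(0)\notin S_3(U)$. By induction on $n$, the sets $S_\bi(U)$, $\bi\in I^n$, are pairwise disjoint too. Since $S_2(K)\subset U$, the system $\{S_\bi S_2:\bi\in I^n\}$ has an attractor which lies in $K$ and has disjoint pieces. By (B), the dimension of this attractor is the value $t=s_n$ at which the decreasing function
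$$t\mapsto r^t\,(p^t+q^t+4r^t)^n$$
equals $1$. For fixed $t\in(0,s)$ the bracket exceeds $1$, so for large $n$ the whole expression exceeds $1$, and $\dim_HK\ge s_n>t$. Thus $\dim_HK=s$. \vse

\noindent{\bf Proof of Theorem \ref{main}:} Take $p=1/41$ and $r=1/40$. As $41$ and $40$ are coprime, $\log p/\log r$ is irrational. Choose $q\in(0,1/36)$ with property \eqref{goodq}, and then $h$ as in Theorem \ref{onepoint}. The attractor is totally disconnected and $\{0,1\}\subset K\subset[0,1]$ by the construction. Lemma \ref{noosc} gives statement 1, Theorem \ref{onepoint} gives statement 2, and Theorem \ref{hdim} gives $\dim_HK=s$. Since OSC fails, $H^s(K)=0$ by (C). \vse

\noindent{\bf Remark.} As in \cite{KT}, even the weak separation property fails, that is, the identity is a limit of maps $S_\bi^{-1}S_\bj$ different from it. Indeed, by the Bandt--Graf criterion \cite{BG}, $H^s(K)=0$ means that the identity lies in the closure of $\{S_\bi^{-1}S_\bj: i_1\ne j_1\}$. It does not belong to this set, for otherwise $K_{i_1}\cap K_{j_1}$ would contain the infinite set $K_\bi=K_\bj$.

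\begin{thebibliography}{99}

\bibitem{AKT} V.~Aseev, K.~Kamalutdinov, A.~Tetenov, General position theorem and its applications, arXiv:1912.05466.

\bibitem{BG} C.~Bandt, S.~Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{BR} C.~Bandt, H.~Rao, Topology and separation of self-similar fractals in the plane, Nonlinearity 20 (2007), 1463--1474.

\bibitem{DL} Q.-R.~Deng, K.-S.~Lau, Open set condition and post-critically finite self-similar sets, Nonlinearity 21 (2008), 1227--1232.

\bibitem{Hut} J.~Hutchinson, Fractals and self-similarity, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{KT} K.~Kamalutdinov, A.~Tetenov, Even unique intersection point can break OSC: an example, arXiv:1809.08595. Journal version: On one-point intersection property for self-similar fractals, Nonlinearity 33 (2020), 408--416.

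\bibitem{TF} K.~Kamalutdinov, A.~Tetenov, Twofold Cantor sets in $\rr$, Siberian Electron. Math. Rep. 15 (2018), 801--814.

\bibitem{Mane} R.~Ma\~n\'e, On the dimension of the compact invariant sets of certain non-linear maps, Lecture Notes in Math. 898, Springer, 1981, 230--242.

\bibitem{PSS} Y.~Peres, K.~Simon, B.~Solomyak, Self-similar sets of zero Hausdorff measure and positive packing measure, Israel J. Math. 117 (2000), 353--379.

\bibitem{Schief} A.~Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{SX} K.~Simon, J.-C.~Xiao, Coding multiplicity in self-similar sets on the line, arXiv:2610.18392.

\bibitem{TKV} A.~Tetenov, K.~Kamalutdinov, D.~Vaulin, Self-similar Jordan arcs which do not satisfy OSC, arXiv:1512.00290.

\end{thebibliography}

\end{document}
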